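\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}\newcommand{\D}{\mathbb{D}}\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\va}{\mathbf{a}}\newcommand{\vc}{\mathbf{c}}\newcommand{\vh}{\mathbf{h}}
\newcommand{\vs}{\mathbf{s}}\newcommand{\vu}{\mathbf{u}}\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}\newcommand{\vx}{\mathbf{x}}\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\kp}{k_+}\newcommand{\km}{k_-}\newcommand{\tG}{\widetilde{G}}

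\title{Perfect Codes Correcting a Limited-Magnitude Burst of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study lattice tilings of $\Z^n$ by the ball of bursts of length $b$ with entries in $[-\km,\kp]$, that is, perfect lattice codes for a single burst of limited-magnitude errors. For every $b\ge2$ and $\kp=1$, we prove that such codes exist for all sufficiently large $n$, whether the bursts are cyclic or not. For cyclic bursts of arbitrary magnitude, we prove that they exist for all sufficiently large $n$ for which the size of the ball is coprime to an explicit constant. This holds for all triples $(b,\kp,\km)$ with $b\ge3$, and all but finitely many with $b=2$. The coprimality condition cannot be dropped in general. Earlier unconditional constructions gave infinite families of lengths when $\kp+\km\le4$.
\end{abstract}

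\section{Introduction}

\IEEEPARstart{S}{torage} media such as flash memories hold integer levels, and their typical errors change a level only slightly \cite{Cas}. A \emph{$(\kp,\km)$-limited-magnitude error} adds to a symbol an integer between $-\km$ and $\kp$. Since neighboring cells interfere, it is natural to ask for codes that correct any collection of such errors within $b$ consecutive positions, called a \emph{$b$-burst}.

For bursts of substitutions, optimum cyclic codes were obtained in \cite{AMOT}. Etzion constructed perfect binary \cite{Etz01} and, recently, perfect ternary \cite{Etz26} codes for a non-cyclic $2$-burst. The limited-magnitude problem was introduced by Wei and Schwartz \cite{WS}. They settled non-cyclic $2$-bursts of $(1,0)$-errors, and found infinite families of perfect codes for cyclic bursts with $b\le3$ and $\kp=1$. They left longer bursts and larger magnitudes open. The closest result to ours is due to Yuan, Chen, Feng, and Ge \cite{YCFG}, who obtained infinitely many perfect codes for cyclic bursts of any length when $\kp+\km\le4$, and gave sufficient conditions for the other magnitudes.

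Throughout, $b\ge2$, $\kp\ge1$, and $0\le\km\le\kp$. Let $\cE(n,b,\kp,\km)$ be the set of vectors in $\{-\km,\dots,\kp\}^n$ supported on at most $b$ consecutive positions. Define $\cE^\circ(n,b,\kp,\km)$ in the same way, with the positions arranged on a cycle. Put
\[k=\kp+\km,\qquad e=k(k+1)^{b-1}.\]
For $n\ge2b-1$ and $n\ge b-1$, respectively,
\begin{equation}\label{eq:size}
|\cE^\circ(n,b,\kp,\km)|=en+1,\qquad |\cE(n,b,\kp,\km)|=e(n-b+1)+(k+1)^{b-1}.
\end{equation}
Let $\Delta$ be the product of the primes that divide the determinant of some non-singular $2\times2$ matrix with entries in $\{-\km,\dots,\kp\}$. These primes are at most $k\kp$. We prove the following.
\begin{enumerate}
\item A perfect lattice code for a cyclic $b$-burst exists for every sufficiently large $n$ with $\gcd(en+1,\Delta)=1$ (Theorem~\ref{th:cyc}). These lengths have positive density. The result holds for all magnitudes if $b\ge3$. If $b=2$, it holds for all but finitely many pairs $(\kp,\km)$, including all those with $\km\in\{0,\kp\}$ or $k\le5$. For $(1,0)$-, $(1,1)$-, and $(2,0)$-errors, it covers every sufficiently large $n$.
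\item For every $b\ge2$, a perfect lattice code for a non-cyclic $b$-burst of $(1,0)$- or $(1,1)$-errors exists for every sufficiently large $n$ (Theorem~\ref{th:noncyc}).
\item For infinitely many triples $(b,\kp,\km)$, infinitely many lengths admit no perfect lattice code for a cyclic burst (Theorem~\ref{th:no}).
\end{enumerate}
Table~\ref{tab} compares the existence results with earlier ones.

In place of finite-field constructions we use the absorbing method \cite{RRS}. From design theory we borrow the idea of turning a signed solution into an absorber by splitting and elimination, due to Keevash \cite{Kee} (see also \cite{DKP}), and the omni-absorbers of Delcourt and Postle \cite{DP}. From M\"uyesser and Pokrovskiy \cite{MP} we borrow the description of configurations in a group by free variables, and the use of matchings in which some vertex classes are random and others arbitrary. The work specific to bursts lies in finding signed solutions of bounded size, verifying the divisibility conditions, and handling proportional bursts, whose syndromes cannot be chosen independently.

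Section~\ref{sec:pre} fixes notation and quotes the tools we need. Section~\ref{sec:abs} constructs the absorbers, and Section~\ref{sec:almost} covers almost all syndromes. The two are combined in Section~\ref{sec:main}. Section~\ref{sec:disc} lists the cases that remain open.

\section{Preliminaries}\label{sec:pre}

We write $[i,j]=\{i,\dots,j\}$, $[i,j]^*=[i,j]\setminus\{0\}$, and $M=[-\km,\kp]^*$. Given $u_1,\dots,u_r$ and $I\subseteq[1,r]$, we write $u_I=\sum_{j\in I}u_j$. Except in Theorems~\ref{th:BE} and~\ref{th:no},
\[G=\Z_N,\qquad \gcd(N,\Delta)=1.\]
Asymptotic notation refers to $N\to\infty$ with all other parameters fixed, unless stated otherwise. ``With high probability'' means with probability $1-o(1)$.

\subsection{Group Splitting}

\begin{theorem}[{\cite[Lemma 4 and Corollary 1]{BE}}]\label{th:BE}
Let $\mathcal S\subset\Z^n$ be finite, let $G$ be an Abelian group of order $|\mathcal S|$, and let $\vs\in G^n$. If the elements $\vc\cdot\vs=\sum_ic_is_i$, $\vc\in\mathcal S$, are distinct, then $\mathcal S$ tiles $\Z^n$ by the lattice $\{\vx\in\Z^n:\vx\cdot\vs=0\}$.
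\end{theorem}

In this situation $\mathcal S$ is said to \emph{split} $G$. A \emph{word} is a finite sequence of group elements. A \emph{burst} of a word $\vw$ of length $\ell$ is a non-zero $\vc\in\cE(\ell,b,\kp,\km)$, and its \emph{syndrome} is $\vc\cdot\vw$.

Let $\D=\Z[1/\Delta]$, so that $G$ is a $\D$-module. The definition of $\Delta$ gives two facts.
\begin{itemize}
\item[(F1)] The integers $1,\dots,k$ are units of $\D$, since each is a determinant $a\cdot1-1\cdot a'$.
\item[(F2)] If $\vc,\vc'$ are non-proportional bursts, then some vector $\vh$ over $\D$ satisfies $\vc\cdot\vh=1$ and $\vc'\cdot\vh=0$. In particular, their syndromes on a uniformly random word over $G$ are uniform and independent.
\end{itemize}
We also use words over $\tG=G\oplus\D z_1\oplus\D z_2\oplus\cdots$, where the $z_i$ are formal variables. The elements of $G$ are the \emph{constants} of $\tG$.

Let $U=\{\pm1\}$ if $\kp=\km$, and $U=\{1\}$ otherwise. In the former case $N$ is odd by (F1). The orbit $[g]=Ug$ of a group element is called a \emph{point}. Let $\cF$ be the free Abelian group on the points of $G$. We identify a set of points with its formal sum, so a sum ``is a set'' if all its coefficients are $0$ or $1$. Let $\Sigma$ be the set of non-zero points of $G$. Define
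\[\partial\vw=\sum_{\vc}[\vc\cdot\vw],\]
where $\vc$ takes one value in each $U$-orbit of bursts of $\vw$. Define $\partial^\circ\vw$ likewise, using cyclic bursts. If $N$ is the size of the non-cyclic ball in $\Z^n$ and $\partial\vs=\Sigma$, then $\vs$ has length $n$ by \eqref{eq:size}, and the ball splits $G$. The same holds for the cyclic ball and $\partial^\circ$.

\subsection{Matchings and Uniformity Norms}

We need Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[\cite{Kahn}]\label{th:kahn}
For all $m\ge2$ and $\varepsilon>0$ there is $\gamma>0$ with the following property. Suppose the edges of an $m$-uniform hypergraph have non-negative weights with sum $w$. Suppose the edges through any vertex have total weight at most $1$, and those through any two vertices have total weight at most $\gamma$. Then there is a matching with at least $(1-\varepsilon)w$ edges.
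\end{theorem}

For $m\ge2$, the Gowers norm \cite{Gow} of $f:G\to\mathbb R$ is given by
\[\|f\|_{(m)}^{2^m}=\E_{x,u_1,\dots,u_m\in G}\prod_{I\subseteq[1,m]}f(x+u_I).\]
It is a norm, and $|\E_xf(x)|\le\|f\|_{(m)}$. The next lemma is standard; its first part is the generalized von Neumann inequality (cf.\ \cite{Gow,GT}).

\begin{lemma}\label{lm:unif}
\begin{enumerate}
\item If $\vc_0,\dots,\vc_m\in\Z^\ell$ are pairwise non-proportional bursts and $f_0,\dots,f_m:G\to[-1,1]$, then $|\E_{\vw\in G^\ell}\prod_jf_j(\vc_j\cdot\vw)|\le\|f_0\|_{(m)}$.
\item Let $f:G\to[-1,1]$ be random. Suppose all but $O(1)$ of its values have mean zero, and each value is independent of the collection of all but $O(1)$ of the others. Then $\|f\|_{(m)}=o(1)$ with high probability.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) By (F2), choose $\vh_j$ with $\vc_0\cdot\vh_j=1$ and $\vc_j\cdot\vh_j=0$ for $j\ge1$. Replace $\vw$ by $\vw+\sum_ju_j\vh_j$ and average over the $u_j\in G$. The $j$th factor does not depend on $u_j$, so one application of the Cauchy--Schwarz inequality for each $j$ removes these factors and gives the bound.

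2) For $I\ne\emptyset$, the pair $(x,x+u_I)$ is uniform on $G^2$. Hence, in all but an $O(1/N)$ fraction of the products defining the norm, $f(x)$ has mean zero and is independent of the other factors. Now apply Markov's inequality.
\end{IEEEproof}

\section{Absorbers for Bursts}\label{sec:abs}

In this section we construct words that can be modified locally so as to gain a prescribed set of syndromes.

\begin{definition}
A \emph{move} is a pair $(\vw,\vw')$ of words of lengths at least $2b-2$ that have the same first $b-1$ entries and the same last $b-1$ entries. Its \emph{effect} is $\partial\vw'-\partial\vw$. It is \emph{elementary} if the two lengths are $2b-2$ and $2b-1$, in either order. The subgroup of $\cF$ generated by the effects of moves over $G$ is denoted by $\cL$.
\end{definition}

Suppose $\vw$ is a block of consecutive entries of $\vs$. A burst not contained in the block meets it only in its first or last $b-1$ positions. Thus, replacing $\vw$ by $\vw'$ adds the effect to $\partial\vs$, and also to $\partial^\circ\vs$ if at least $b$ entries lie outside the block. Deleting and inserting interior entries one at a time shows that the effects of elementary moves generate $\cL$. Inserting a zero into the zero word shows that
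\begin{equation}\label{eq:zero}
(e/|U|)\,[0]\in\cL.
\end{equation}

\subsection{Signed Solutions}

For $g\in\tG$ and $\vu\in\tG^r$, define the \emph{cube}
\[Q(g;\vu)=\sum_{I\subseteq[1,r]}(-1)^{|I|}[g+u_I].\]
The points $[g+u_I]$ are its \emph{vertices}. It is \emph{proper} if $u_1,\dots,u_r$ are linearly independent over $\D$ and $g\notin\sum_j\D u_j$. By the number of times a point \emph{occurs} in a list of moves $(\vw_i,\vw_i')$ we mean its coefficient in $\sum_i(\partial\vw_i+\partial\vw_i')$.

\begin{lemma}\label{lm:cube}
There is $r=r(b,\kp,\km)$ for which the following hold.
\begin{enumerate}
\item Every cube over $G$ is the total effect of $2^{r-1}$ moves over $G$ between words of length $2b$.
\item Every proper cube is the total effect of $2^{r-1}$ moves over $\tG$ between words of length $2b$, in which each vertex occurs once. Every other point that occurs does so exactly twice, and involves a new variable.
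\item For every non-zero $g\in G$ there is $\vw\in\tG^{2b}$ such that $\partial\vw-[g]$ is a set of non-constant points.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\vc^*\in\Z^{2b}$ have entries $1,\kp$ in positions $b,b+1$, and zeros elsewhere. The only bursts proportional to it are those in $U\vc^*$. Let $V_1\subset\Q^{2b}$ be the space of vectors supported on $\{b,b+1\}$. Let $V_2,\dots,V_r$ be the distinct hyperplanes $\vc^\perp$, where $\vc\notin U\vc^*$ is a burst whose support meets $\{b,b+1\}$. Then $\vc^*$ is orthogonal to no $V_j$, and every burst outside $U\vc^*$ is orthogonal to exactly one.

There is $\vh_j\in V_j\cap\D^{2b}$ with $\vc^*\cdot\vh_j=1$: use a unit vector for $j=1$, and (F2) otherwise. We may add to $\vh_j$ any integer vector of $V_j$ orthogonal to $\vc^*$. If $\vc$ is not orthogonal to $V_j$, then $\vc\cdot\vh_j$ is a non-zero affine function of the added vector. We may therefore assume that $\vc\cdot\vh_j\ne0$ for all such bursts $\vc$.

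Take any word $\vw$ with $\vc^*\cdot\vw=g$, and put $\vw_I=\vw+\sum_{j\in I}u_j\vh_j$. The terms of a burst orthogonal to some $\vh_j$ cancel in pairs, so
\[\sum_I(-1)^{|I|}\partial\vw_I=Q(g;\vu).\]
For $1\notin I$, the words $\vw_I$ and $\vw_{I\cup\{1\}}$ form a move, which we direct from the odd index set to the even one. This proves 1).

For 2), let the entries $w_i$, $i\neq b$, be new variables, and let $w_b=g-\kp w_{b+1}$. Then
\[\vc\cdot\vw_I=c_bg+\sum_{j\in I}(\vc\cdot\vh_j)u_j+(\vc-c_b\vc^*)\cdot\vw.\]
The last term is a combination of new variables, and it is non-zero unless $\vc\in U\vc^*$. Suppose $\vc\cdot\vw_I=\vc'\cdot\vw_{I'}$, and put $\lambda=c_b-c_b'$. Then $\vc-\vc'=\lambda\vc^*$ and $\lambda g\in\sum_j\D u_j$. Since $|\lambda|\le k$, (F1) and properness force $\lambda=0$. Hence $\vc=\vc'$, and $\vc\cdot\vh_j=0$ for all $j$ in the symmetric difference of $I$ and $I'$. This gives the stated multiplicities. The same computation with $I=I'=\emptyset$ proves 3).
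\end{IEEEproof}

\begin{lemma}\label{lm:bounded}
There is a positive integer $D=D(b,\kp,\km)$ such that
\begin{equation}\label{eq:D}
D[g]\in\cL\quad\text{and}\quad[g+Dx]-[g]\in\cL\qquad\text{for all }g,x\in G.
\end{equation}
Moreover, for fixed $t$, every set $S\in\cL$ of at most $t$ points is the total effect of $O(1)$ elementary moves.
\end{lemma}
\begin{IEEEproof}
Call an element of $\cL$ \emph{cheap} if it is the total effect of $O(1)$ elementary moves. Each $a\in M$ is the middle entry of the same number $\kappa\ge1$ of bursts in $\Z^{2b-1}$. The elements
\begin{equation}\label{eq:rel}
Q(g;\vu),\qquad e[0],\qquad\kappa\sum_{a\in M}([ax]-[0])
\end{equation}
are cheap. For the first two, use Lemma~\ref{lm:cube} and the move giving \eqref{eq:zero}. The third is $|U|$ times the effect of changing the middle entry of the zero word of length $2b-1$ to $x$.

Let $H$ be the free Abelian group on the $U$-orbits of $\Z^2$, modulo the elements \eqref{eq:rel} formed with $g,u_j,x\in\Z^2$. It does not depend on $N$. The $r$th differences of $x\mapsto[x]\in H$ vanish, so Newton's formula gives
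\[[(x_1,x_2)]=\sum_{i+j<r}\binom{x_1}{i}\binom{x_2}{j}h_{ij}\]
for some $h_{ij}\in H$. In particular, $H$ is finitely generated. A homomorphism $H\to\Q$ gives a $U$-invariant polynomial $f$ with $f(0)=0$ and $\sum_{a\in M}f(ax)=0$. Its homogeneous part of degree $d\ge1$ is annihilated by $\sum_{a\in M}a^d$. This sum is positive unless $\kp=\km$ and $d$ is odd, and in that case the part vanishes because $f$ is even. Thus $f=0$, and $H$ is finite.

Put $D=r!\,|H|$. Then $|H|$ divides $\binom Dj$ for $1\le j<r$, so $D[(1,0)]=0$ and $[(1,D)]=[(1,0)]$ in $H$. Each identity follows from finitely many defining relations. Mapping $(1,0)$ to $g$ and $(0,1)$ to $x$ shows that the elements in \eqref{eq:D} are cheap.

Let $\cL_0$ be the subgroup they generate. Group the points into at most $D$ classes according to their $U$-orbit in $G/DG$. An element of $\cF$ lies in $\cL_0$ exactly when its coefficient sum on each class is divisible by $D$. Hence, elements of $\cL_0$ that are signed sums of $O(1)$ points are cheap, and $|\cL/\cL_0|\le D^D$. By the latter bound, $S$ is congruent modulo $\cL_0$ to the total effect of at most $D^D$ elementary moves. The difference is a signed sum of $O(1)$ points, so it is cheap.
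\end{IEEEproof}

\subsection{Removing Multiplicities}

A \emph{template} is a finite set of non-constant points of $\tG$. It has \emph{complexity} at most $C$ if it has at most $C$ points and $C$ variables, and the numerators and denominators of the coefficients of its variables are at most $C$ in absolute value. Its constant terms are unrestricted.

\begin{lemma}\label{lm:absorber}
Fix $t$, and let $S\in\cL$ be a set of at most $t$ non-zero points. There are $O(1)$ moves $(\vw_i,\vw_i')$ over $\tG$ such that $W=\sum_i\partial\vw_i$ is a template of complexity $O(1)$ and $\sum_i\partial\vw_i'=W+S$.
\end{lemma}

We call such a list of moves an \emph{absorber} for $S$.

\begin{IEEEproof}
We construct a list with total effect $S$ in which every non-constant point occurs twice or not at all, and the only constant points are those of $S$, each occurring once. A point that occurs twice must then occur once on each side, as required.

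By Lemma~\ref{lm:bounded}, $S$ is the total effect of $O(1)$ elementary moves. Consider one of them, with longer word $\vx\in G^{2b-1}$. Regard the bursts of the shorter word as vectors of length $2b-1$ with middle entry zero. The effect is $\sum_\vc\pm[\vc\cdot\vx]$, where $\vc$ represents the $U$-orbits of vectors that are bursts of exactly one of the two words. Take vectors $\vy_1,\dots,\vy_r$ of new variables. Replace the move by the $2^r-1$ moves obtained on substituting $\vx+\vy_I$ for $\vx$, where $I\ne\emptyset$, and reverse those with $|I|$ even. In the effect, each $[\vc\cdot\vx]$ is replaced by
\[[x]-Q(x;\vu),\qquad\text{where }x=\vc\cdot\vx\text{ and }u_j=\vc\cdot\vy_j.\]
Do this for every move. The points $[\vc\cdot(\vx+\vy_I)]$ are non-constant, and are distinct for distinct choices of the move, the orbit of $\vc$, and $I$. Such a point occurs twice if $\vc$ is a burst of both words, and once otherwise.

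It remains to cancel the cubes. The original terms $\pm[x]$ add up to $S$. We may thus set aside one positive term for each point of $S$, and arrange the rest in canceling pairs. By changing representatives of $U$-orbits, we may assume that paired terms have the same $x$. For a term set aside, add the cube $Q(x;\vu)$, which is proper as $x\ne0$. For a pair we must add $Q(x;\vu)-Q(x;\vu')$. Take a vector $\vz$ of $r$ new variables. Expanding both sides shows that $\sum_I(-1)^{|I|}Q(x+z_I;\vu)=\sum_I(-1)^{|I|}Q(x+u_I;\vz)$. Therefore $Q(x;\vu)-Q(x;\vu')$ equals
\[\sum_{I\ne\emptyset}(-1)^{|I|}\Bigl(Q(x+u_I;\vz)-Q(x+z_I;\vu)-Q(x+u_I';\vz)+Q(x+z_I;\vu')\Bigr),\]
and we add these signed cubes, all of which are proper.

For non-empty $I,I'$, each of $[x+u_I]$ and $[x+u_I']$ is a vertex of exactly one added cube. Each of $[x+z_I]$, $[x+u_I+z_{I'}]$, and $[x+u_I'+z_{I'}]$ is a vertex of exactly two. The only constant vertices are the points of $S$. Realize every added cube by Lemma~\ref{lm:cube}, with its own new variables, reversing the moves if its sign is negative. The resulting list has the required effect and multiplicities. Its size and the coefficients of its variables are bounded independently of $N$.
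\end{IEEEproof}

A \emph{copy} of a template in $A\subseteq\Sigma$ is its image under a substitution of elements of $G$ for the variables that maps it injectively into $A$. An \emph{$\alpha$-random set} contains each point of $\Sigma$ independently with probability $\alpha$.

\begin{lemma}\label{lm:copy}
For all $C$ and $\alpha>0$ there is $\eta>0$ such that, with high probability, an $\alpha$-random set contains a copy of every template of complexity at most $C$, even after any $\eta N$ of its points are removed.
\end{lemma}
\begin{IEEEproof}
For an integer $a\ne0$, the equation $ax=g$ has at most $|a|$ solutions in $\Z_N$. Under a uniformly random substitution, a point of the template therefore equals a given point, or another point of the template, with probability $O(1/N)$. So we can greedily find $cN$ disjoint copies in $\Sigma$, for some $c=c(C)>0$. They lie in the random set independently, each with probability at least $\alpha^C$. By the Chernoff bound, more than $\eta N=\alpha^CcN/2$ of them do so, except with exponentially small probability. Up to renaming variables there are $N^{O(1)}$ templates, and a union bound finishes the proof.
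\end{IEEEproof}

\section{Almost-Perfect Splittings}\label{sec:almost}

The syndrome of $\vc$ determines those of its multiples, so we first divide most of $G$ into suitable sets of multiples. Call the $e$ elements of $\cP=M\times[-\km,\kp]^{b-1}$ \emph{patterns}. A vector is \emph{primitive} if its entries have greatest common divisor $1$. On each line through the origin that meets $\cP$, choose a primitive $\vv$, with its sign such that the \emph{tile}
\[T_\vv=\{t\in\Z:t\vv\in\cP\}\]
equals $[-i,j]^*$ with $0\le i\le j$. Let $\cV$ be the set of chosen vectors, so that $\sum_{\vv\in\cV}|T_\vv|=e$. We call $\vv$ and its tile \emph{simple} if $T_\vv=U$, and let $n_1$ be the number of simple vectors. We may assume that the simple vector $\vv^*=(1,\kp,0,\dots,0)$ is in $\cV$.

\subsection{Packing the Tiles}

Let $\Gamma\le\Q^*$ be generated by $-1$ and the primes up to $\kp$.

\begin{definition}
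A \emph{layout} is a set $\Omega$ with $|\Omega|<e$, together with an action of $\Gamma$ on $\Omega$ and an element $\omega_\vv\in\Omega$ for each non-simple $\vv\in\cV$, such that the elements $t\omega_\vv$ are distinct over all non-simple $\vv$ and all $t\in T_\vv$.
\end{definition}

\begin{lemma}\label{lm:layout}
There is an absolute constant $k_0$ such that a layout exists whenever
\begin{equation}\label{eq:hyp}
b\ge3,\quad\text{or}\quad\km\in\{0,\kp\},\quad\text{or}\quad k\le5,\quad\text{or}\quad k\ge k_0.
\end{equation}
\end{lemma}
\begin{IEEEproof}
If $\kp=1$, all tiles are simple and we take $\Omega=\emptyset$. Assume $\kp\ge2$. Let $\Gamma$ act on $\F_p^*$ by multiplication, with the prime $p$ itself acting trivially. Write $p(t)$ for the least prime exceeding $t$. Call a tile $[-i,j]^*$ \emph{large} if $j\ge2$. Place each large tile in its own copy of $\F_{p(i+j)}^*$, with $\omega_\vv=1$, and let $E$ be the total size of these groups.

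By Bertrand's postulate, $p(t)\le2t-1$ for $t\ge2$, and $p(t)\le2t-3$ for $t\ge4$. Hence, a large tile whose line has $d$ non-primitive patterns contributes at most $2d$ to $E$. The one exception is $\{-1,1,2\}$, which has $d=1$ and contributes $4$. The patterns of Hamming weight $s$ form $\binom{b-1}{s-1}$ copies of $M^s$, and those of weight $1$ give the single tile $M$. At most $k/p$ elements of $M$ are divisible by $p$. So the non-primitive fraction of $M^s$ is at most $\sum_pp^{-s}$, which is less than $0.4523$ for $s\ge2$ and less than $0.175$ for $s\ge3$.

\textbf{Case 1:} $\km\in\{0,\kp\}$. All non-simple tiles are large, and the exception does not arise. Thus
\[e-E\ge0.09k^2-(p(k)-1-k).\]
This is positive for $k=2$, and for $k\ge4$ because $0.09k^2>k-4$. For $k=3$, only two elements of $M^2$ are non-primitive, and $e-E\ge5-1$.

In the remaining cases $0<\km<\kp$, and the tiles $\{-1,1\}$ must be placed as well. Call an unused element \emph{spoiled} if its negative is used, and let $n_2$ be the number of spoiled elements. Put the tiles $\{-1,1\}$ on unused pairs $\{\pm\omega\}$, and add copies of $\F_3^*$ if these pairs run out. In the end, either $|\Omega|=E$, or all unused elements are spoiled and $|\Omega|=e-n_1+n_2$. It therefore suffices to show that
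\begin{equation}\label{eq:two}
E<e\qquad\text{and}\qquad n_2<n_1.
\end{equation}
Call a pattern \emph{outer} if some entry exceeds $\km$. On a line with tile $[-i,j]^*$, the outer patterns are $t\vv$, $i<t\le j$. A large tile spoils at most $j-i$ elements, and if $i=0$, at most $p(j)-1-j\le j-2$. Summing over the lines shows that $n_2<n_1$ whenever more than half of the outer patterns are primitive.

\textbf{Case 2:} $b\ge3$ or $k\le5$. If $k\le5$, then $(\kp,\km)$ is $(2,1)$, $(3,1)$, $(4,1)$, or $(3,2)$. At most a fifth of $M^s$ is then non-primitive for $s\ge2$, so $e-E\ge k^2/5-1>0$. If $b\ge3$ and $k\ge6$, then
\[e-E\ge0.3\binom{b-1}2k^3-0.81(b-1)k^2-k\ge\binom{b-1}2(0.3k^3-1.62k^2-k)>0.\]

We turn to the outer patterns. For $b=2$, the four pairs above have $6,14,24,10$ outer patterns, of which $2,4,8,2$ are non-primitive. For $b\ge3$, fix $x\in[\km+1,\kp]$, and consider the patterns whose first entry exceeding $\km$ equals $x$. One has weight $1$, exactly $y=(b-1)(k+2\km)\ge10$ have weight $2$, and $\binom{b-1}2(k^2+2k\km+4\km^2)\ge ky/2$ have weight $3$. Once the support and the position of this entry are fixed, the other non-zero entries range independently over $M$ or $[-\km,\km]^*$. So the non-primitive fraction in weight $s+1$ is at most $\sigma_s=\sum_{p\mid x}p^{-s}$. The primitive patterns thus outnumber the others by at least
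\[-1+y\Bigl(1-2\min\{\sigma_1,1\}+\tfrac k2(1-2\sigma_2)\Bigr).\]
If $x$ has one prime divisor, then $k\ge3$, $\sigma_1\le\frac12$, and $\sigma_2\le\frac14$. If it has two, then $k\ge7$, $\sigma_1\le\frac56$, and $\sigma_2\le\frac{13}{36}$. Otherwise, $k\ge31$ and $\sigma_2<0.4523$. The coefficient of $y$ always exceeds $0.3$, and \eqref{eq:two} follows.

\textbf{Case 3:} $b=2$ and $k$ is large. In this case asymptotics refer to $k\to\infty$. By M\"obius inversion, a square $[-x,y]^2$ with $0\le x,y\le k$ contains $\frac6{\pi^2}(x+y)^2+O(k\log k)$ primitive vectors. If $T_\vv=\{-1,1,2\}$, then $\vv$ lies in the real square with corners at $-\km/2$ and $\min\{\km,\kp/2\}$ on the diagonal, but not in the one with corners at $\pm\km/2$. The first square has side at most $k/2$, and the side of the second is at least two thirds as long. So this region has area at most $5k^2/36$, and
\[E\le\Bigl(2\bigl(1-\tfrac6{\pi^2}\bigr)+2\cdot\tfrac6{\pi^2}\cdot\tfrac5{36}+o(1)\Bigr)k^2<0.96e.\]
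Put $\delta=\kp-\km$. There are at least $\delta k$ outer patterns. If $\delta\ge\sqrt k$, a fraction $6/\pi^2+o(1)$ of them are primitive, and we are done.

Suppose $\delta<\sqrt k$. We modify the placement. Call an outer pattern \emph{lone} if it is the only outer pattern on its line. Its tile is then $[-(j-1),j]^*$, where $j$ is the greatest common divisor of its entries. A \emph{couple} consists of two lone patterns $(x,c),(x,c+1)$, or $(c,x),(c+1,x)$, with $x>\km$. Their values $j,j'$ are coprime, and $jj'=\gcd(x,c(c+1))$. We shall choose disjoint couples. For each chosen couple with $j,j'>1$, put both tiles in one copy of $\F^*_{p(2jj')}$, with $\omega_\vv=j'$ and $\omega_{\vv'}=-j$. Their images are disjoint by coprimality, and their union is symmetric, so nothing is spoiled. Let $\tau(d)=d^{o(1)}$ be the number of divisors of $d$. The congruence $c(c+1)\equiv0\pmod d$ has at most $\tau(d)$ solutions, so $E$ grows by at most
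\[\sum_{x=\km+1}^{\kp}\sum_{d\mid x}4d\cdot O(\tau(d)k/d)\le\delta k^{1+o(1)}=o(k^2).\]
Thus $E<e$ still holds. Every chosen couple contributes at least $0$ to $n_1-n_2$, and it contributes $2$ if both its patterns are primitive. Every other outer pattern accounts for at most one spoiled element.

If $\delta=1$, all outer patterns are lone. Couple the $2\kp$ patterns $(\kp,c)$ consecutively. Couple the patterns $(c,\kp)$, $1\le|c|\le\km$, consecutively for each sign of $c$, starting from $|c|=\km$. If $\km$ is odd, only the two primitive patterns $(\pm1,\kp)$ remain. If $\km$ is even, none remain, and $(1,\kp),(2,\kp)$ is a couple of primitive patterns. Either way, $n_1>n_2$.

If $\delta\ge2$, choose all couples with $c$ odd and $c+1\le\km$. Suppose a line has at least two outer patterns, and let $u$ be the largest entry of its vector $\vv$. Then $u<\delta$, both entries of $\vv$ lie in $[-u,u]$, and the line has $O(\delta/u)$ outer patterns. There are $O(u)$ such lines for each $u$, so $O(\delta^2)$ outer patterns are not lone. Only $\delta^2$ patterns have both entries above $\km$. Hence $O(\delta^2)$ outer patterns are left uncoupled. On the other hand, at least $\delta/3$ values of $x$ are odd. For each of them, $c(c+1)$ is coprime to $x$ for $x\prod_{p\mid x}(1-2/p)\ge x/\tau(x)^2=k^{1-o(1)}$ residues $c$. The odd integers in $[-\km,\km-1]$ represent all but $O(\delta)$ residues modulo $x$. It follows that $n_1-n_2\ge\delta k^{1-o(1)}-O(\delta^2)>0$.
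\end{IEEEproof}

\subsection{Covering Almost All Syndromes}

\begin{lemma}\label{lm:almost}
Assume a layout exists. There is $\alpha>0$ such that, for every fixed $\varepsilon>0$, an $\alpha$-random set $A$ has the following property with high probability. For every $B\subseteq A$ there are at most $\varepsilon N$ words $\vw_i$ over $G$, each of length at least $b$, such that $\sum_i\partial\vw_i$ is a subset of $\Sigma\setminus B$ containing all but at most $\varepsilon N$ of its points.
\end{lemma}
\begin{IEEEproof}
\textbf{Step 1:} Put $\mu_\vv=1/e$ for $\vv\ne\vv^*$, and $\mu_{\vv^*}=(1-\frac1{2b})/e$. We construct random sets $X_\vv\subseteq G$, $\vv\in\cV$, with two properties.
\begin{itemize}
\item[(i)] The elements $tx$, over all $\vv\in\cV$, $t\in T_\vv$, and $x\in X_\vv$, are distinct, and their points lie in $\Sigma\setminus A$.
\item[(ii)] For each fixed $m$, $\|1_{X_\vv}-\mu_\vv\|_{(m)}=o(1)$ with high probability.
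\end{itemize}
We transfer the layout to $G$ by a minimum-label rule, a standard device for actions of amenable groups. Add fixed points to $\Omega$ until $|\Omega|=e-1$. By (F1), $\Gamma$ acts on $G$. Let $\Gamma_0$ consist of the numbers $\pm\prod_{p\le\kp}p^{a_p}$ with $0\le a_p\le h$, where $h$ is a large constant. Independently give each $y\in G$ a uniform label from the real unit interval and a uniform $\omega(y)\in\Omega$. For $x\in G$, let $\gamma\in\Gamma_0$ minimize the label of $\gamma x$, with ties broken in a fixed order. Put $\phi(x)=\gamma^{-1}\omega(\gamma x)$.

Call $x$ a \emph{candidate} for a non-simple $\vv$ if $\phi(tx)=t\omega_\vv$ and $[tx]\in\Sigma\setminus A$ for all $t\in T_\vv$. The candidates satisfy (i), because $\phi(tx)$ determines $\vv$ and $t$.

Every decision about $x$ in this step depends only on the random choices attached to $\Gamma_1x$, for a fixed finite $\Gamma_1\subseteq\Gamma$. For all but $O(1)$ elements $x$, the map $\gamma\mapsto\gamma x$ is injective on $\Gamma_1$. The probabilities below refer to these $x$, and are the same for all of them. The value $\phi(x)$ is uniform on $\Omega$. The elements $x$ and $tx$ select the same minimizing element with probability $|\Gamma_0\cap t\Gamma_0|/|\Gamma_0\cup t\Gamma_0|$, which tends to $1$ as $h$ grows. When they do, $\phi(tx)=t\phi(x)$. Since $1/(e-1)>1/e$, we can fix $h$ and $\alpha\le1/(2be)$ such that $x$ is a candidate for $\vv$ with probability at least $1/e$. Put the candidates into $X_\vv$ independently, with the probability that makes $\Pr(x\in X_\vv)=1/e$.

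A point now lies outside $A$ and all the chosen sets $T_\vv x$ with probability
\[n_1|U|/e-\alpha\ge|U|\sum_{\vv\text{ simple}}\mu_\vv.\]
Assign each such non-zero point independently to at most one simple $\vv$, and put a uniformly chosen representative of it into $X_\vv$. By the inequality, the assignment probabilities can be chosen so that $\Pr(x\in X_\vv)=\mu_\vv$. Property (i) is preserved, and (ii) follows from Lemma~\ref{lm:unif}.

\textbf{Step 2:} Fix a multiple $L$ of $2b$ with $L\ge4b/\varepsilon$. Let $\cC\subset\Z^L$ consist of the shifts of vectors of $\cV$ whose supports fit in $[1,L]$, and put $m=|\cC|$. Write $T_\vc=T_\vv$ if $\vc$ is a shift of $\vv$. The members of $\cC$ are pairwise non-proportional, and the bursts in $\Z^L$ are exactly the vectors $t\vc$ with $\vc\in\cC$ and $t\in T_\vc$. Their number is between $e(L-b)$ and $eL$. Call the $L/(2b)$ shifts of $\vv^*$ that start at positions congruent to $1$ modulo $2b$ \emph{special}. No burst meets the supports of two special vectors.

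Fix an outcome of Step 1 in which (ii) holds for $m-1$ and the points of $A$ contain at most $2\alpha N$ elements. All estimates below are uniform in $B\subseteq A$. Let $\beta eLN$ be the number of elements in the points of $\Sigma\setminus B$, so that $1/(2eL)\le\beta\le1/(eL)$.

Each $\vv$ has at most $eL\mu_\vv$ non-special shifts $\vc$. We can therefore form disjoint sets $Y_\vc\subseteq X_\vv$ by distributing the elements independently, with probability $\beta/\mu_\vv$ for each such $\vc$. Apply Lemma~\ref{lm:unif} to $1_{Y_\vc}-(\beta/\mu_\vv)1_{X_\vv}$. Together with (ii), it gives a choice with $\|1_{Y_\vc}-\beta\|_{(m-1)}=o(1)$, and so $|Y_\vc|=(\beta+o(1))N$. For the special $\vc$, choose disjoint sets of $(\beta+o(1))N$ points of $\Sigma\setminus B$ that avoid the sets $T_{\vc'}Y_{\vc'}$ already defined, and let $Y_\vc$ consist of one representative of each point. There is room because $\sum_\vc|T_\vc|\le eL$. Now the elements $ty$, over all $\vc\in\cC$, $t\in T_\vc$, and $y\in Y_\vc$, are distinct, and their points lie in $\Sigma\setminus B$.

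\textbf{Step 3:} Form an $m$-uniform hypergraph on $\bigcup_\vc Y_\vc$. It has an edge $\{\vc\cdot\vw:\vc\in\cC\}$ for each $\vw\in G^L$ such that $\vc\cdot\vw\in Y_\vc$ for all $\vc$. For any $\vc_0\in\cC$ and $Z\subseteq Y_{\vc_0}$, the number of edges meeting $Z$ is
\begin{equation}\label{eq:count}
\beta^{m-1}|Z|N^{L-1}+o(N^L).
\end{equation}
Indeed, Lemma~\ref{lm:unif} lets us replace $1_{Y_\vc}$ by $\beta$ for each non-special $\vc\ne\vc_0$ in turn. The remaining vectors have disjoint supports, except for at most one pair. By (F1) and (F2), their syndromes are uniform and independent.

Put $d=(1+\varepsilon/8)\beta^{m-1}N^{L-1}$. By \eqref{eq:count}, only $o(N)$ vertices have degree above $d$, and only $o(N^L)$ edges meet them. Give those edges weight $0$, and all others weight $1/d$. By (F2), two vertices lie in at most $N^{L-2}$ edges. Theorem~\ref{th:kahn} thus gives a matching with at least $(1-\varepsilon/2)\beta N$ edges. It has at most $(\beta+o(1))N\le\varepsilon N$ edges. The corresponding words have distinct syndromes, and the number of available elements they miss is at most
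\[\beta eLN-(1-\varepsilon/2)\beta Ne(L-b)\le(\varepsilon/2+b/L)N\le\varepsilon N.\]
\end{IEEEproof}

\section{Perfect $b$-Burst-Correcting Codes for Limited-Magnitude Errors}\label{sec:main}

We first reduce the existence of a splitting to a divisibility condition, and then verify that condition for each type of burst.

\begin{proposition}\label{prop}
Assume a layout exists, and let $N$ be sufficiently large and coprime to $\Delta$.
\begin{enumerate}
\item If $\Sigma\in\cL$, then $\partial^\circ\vs=\Sigma$ for some word $\vs$.
\item If $\Sigma-\partial(\va\va')\in\cL$ for some $\va,\va'\in G^{b-1}$, then $\partial\vs=\Sigma$ for some word $\vs$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
We use three more kinds of templates. A \emph{register} is a copy of $\{[g+Dz_{g,i}]:0\le g,i<D\}$, where the $z_{g,i}$ are distinct variables. By \eqref{eq:D}, the subsets of a register represent all cosets of $\cL$ in $\cF$.

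Next, let $\vw,\vw'$ have lengths at least $b-1$, and let $\partial\vw+\partial\vw'$ be a subset of $\Sigma$. If $\vz$ is a word of $b-1$ variables, then $\partial(\vw\vz\vw')-\partial\vw-\partial\vw'$ is a template, which we call a \emph{connector}. Indeed, no burst meets both $\vw$ and $\vw'$. So the syndrome of a new burst involves a variable, and its constant term determines the part of the burst outside $\vz$.

Finally, in case 2) we use the \emph{end words} $\va+D\vz$ and $\va'+D\vz'$, whose syndromes together form a template.

Let $C$ bound the complexity of all these templates, of those in part 3) of Lemma~\ref{lm:cube}, and of the absorbers for $t=2D^2+1$. Take $\alpha$ from Lemma~\ref{lm:almost}. Choose $\rho>0$ small in terms of $\alpha$ and $C$, and then $\varepsilon>0$ small in terms of $\rho$ and $C$. Let $A$ be $\alpha$-random, and form $R\subseteq A$ by keeping each point with probability $\rho/\alpha$. Fix an outcome in which Lemma~\ref{lm:copy} applies to both sets, Lemma~\ref{lm:almost} applies to $A$, and $R=\{x_1,\dots,x_m\}$ with $1\le m\le2\rho N$.

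\textbf{Step 1:} Choose the following copies one at a time, disjointly, in $A\setminus R$. First take registers $Y_0,\dots,Y_m$, with union $Y$. Then, for each $i\in[1,m]$ and each $S\subseteq Y_{i-1}\cup\{x_i\}\cup Y_i$ with $S\in\cL$, take a copy of the template of an absorber for $S$, and make the same substitution in its moves. Using connectors, join the first words of all these moves into a single word. In case 2), also choose the end words. All this uses $O(\rho N)$ points, with an implied constant independent of $\rho$, so Lemma~\ref{lm:copy} permits every choice. Let $B\subseteq A$ consist of $R$ and all the points chosen.

\textbf{Step 2:} Apply Lemma~\ref{lm:almost} to $B$. Cover each of the at most $\varepsilon N$ missed points by a word from part 3) of Lemma~\ref{lm:cube}, with its other syndromes in $R$. We now have at most $2\varepsilon N+3$ words. Join them using connectors in $R$: into a cycle in case 1), and into a word that begins and ends with the end words in case 2). No burst meets two of the inserted blocks, since each word has length at least $b-1$. Only $O(\varepsilon N)$ points of $R$ are needed, so all these copies can be chosen disjointly. We obtain a word $\vs$ for which $\partial^\circ\vs$, respectively $\partial\vs$, equals $\Sigma-Y-R'$ for some $R'\subseteq R$.

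\textbf{Step 3:} In case 1), $\partial^\circ\vs=\partial(\vs\vs)-\partial\vs\in\cL$. In case 2), deleting the interior of $\vs$ is a move, so \eqref{eq:D} gives $\partial\vs-\partial(\va\va')\in\cL$. In both cases the hypothesis implies $Y+R'\in\cL$. Put $S_0=\emptyset$, and for $i=1,\dots,m$ define
\[S_i=(Y_{i-1}\setminus S_{i-1})\cup(R'\cap\{x_i\})\cup Y_i'.\]
Here $Y_i'\subseteq Y_i$ is chosen to make $S_i\in\cL$ when $i<m$, and $Y_m'=Y_m$. The sets $S_i$ partition $Y\cup R'$, so $S_m\in\cL$ as well. For each $i$, perform the moves of the absorber chosen for $i$ and $S_i$. They act on disjoint blocks of $\vs$, and their total effect is $Y+R'$. The resulting word is the one required.
\end{IEEEproof}

To verify the hypotheses, define $f:G\to\cF/\cL$ by $f(g)=[g]-[0]+\cL$. It is $U$-invariant, so it extends linearly to $\cF$. Its $r$th differences vanish by Lemma~\ref{lm:cube}. If the $(d+1)$st differences of a function on $G$ vanish, where $d\ge1$, then its $d$th differences are additive in each increment, and hence are annihilated by $N$. Induction and $f(0)=0$ give
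\begin{equation}\label{eq:tors}
N^rf=0.
\end{equation}

\subsection{Cyclic Bursts}

\begin{theorem}\label{th:cyc}
Let $b\ge2$, and assume \eqref{eq:hyp}. For every sufficiently large $n$ with $\gcd(en+1,\Delta)=1$, the ball $\cE^\circ(n,b,\kp,\km)$ splits $\Z_{en+1}$. Thus, $\Z^n$ contains a perfect lattice code for a single cyclic $b$-burst of $(\kp,\km)$-limited-magnitude errors. If $(\kp,\km)\in\{(1,0),(1,1),(2,0)\}$, this holds for every sufficiently large $n$.
\end{theorem}
\begin{IEEEproof}
Let $N=en+1$. Let $\vw_{x,y}$ have entries $x$ and $y$ at distance $b-1$, zeros between them, and $b-1$ zeros at each end. Then $\partial\vw_{x,y}-\partial\vw_{x,0}-\partial\vw_{0,y}+\partial\vw_{0,0}\in\cL$. Only bursts that are non-zero at both positions contribute. Taking $y=-x$, we get
\[(k+1)^{b-2}\sum_{(a,a')\in M^2/U}\bigl(f((a-a')x)-f(ax)-f(-a'x)\bigr)=0.\]
Sum this over the points $[x]\in\Sigma$. By (F1), each non-zero multiplier permutes $\Sigma$, so
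\[0=\frac{(k+1)^{b-2}}{|U|}\bigl((k^2-k)-2k^2\bigr)f(\Sigma)=-\frac e{|U|}f(\Sigma).\]
Since $\gcd(e,N)=1$, \eqref{eq:tors} gives $f(\Sigma)=0$. As $\Sigma$ has $ne/|U|$ points, \eqref{eq:zero} now gives $\Sigma\in\cL$. Apply Lemma~\ref{lm:layout}, Proposition~\ref{prop}, and Theorem~\ref{th:BE}. For the three listed pairs, $\Delta$ equals $1$, $2$, and $6$, respectively, and divides $e$.
\end{IEEEproof}

\subsection{Non-Cyclic Bursts}

Here $N$ and $e$ are not coprime, and the ends of the word must be chosen with care.

\begin{theorem}\label{th:noncyc}
Let $b\ge2$ and $\km\in\{0,1\}$. For every sufficiently large $n$, the ball $\cE(n,b,1,\km)$ splits the cyclic group of its size. Thus, $\Z^n$ contains a perfect lattice code for a single non-cyclic $b$-burst of $(1,\km)$-limited-magnitude errors.
\end{theorem}
\begin{IEEEproof}
We have $k=|U|=\Delta\in\{1,2\}$. The size $N=(k+1)^{b-1}m$, where $m=k(n-b+1)+1$, is coprime to $k$. For $\va,\va'\in G^{b-1}$, the coefficient sums of $\Sigma$ and $\partial(\va\va')$ differ by a multiple of $e/|U|$. By \eqref{eq:zero} and Proposition~\ref{prop}, it suffices to arrange that $f(\partial(\va\va'))=f(\Sigma)$. By \eqref{eq:tors}, we may multiply this equation by $k$.

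Define the symmetric functions $F_t(\vx)=\sum_{\vc\in[-\km,1]^t}f(\vc\cdot\vx)$ on $G^t$. Sorting the bursts of a word of length $\ell\ge b$ by their first position gives
\begin{equation}\label{eq:win}
kf(\partial\vw)=\sum_{i=1}^{\ell-b+1}F_b(w_i,\dots,w_{i+b-1})-\sum_{i=2}^{\ell-b+1}F_{b-1}(w_i,\dots,w_{i+b-2}).
\end{equation}
For a long word, the left side depends only on the first and last $b-1$ entries. Take a mixed difference in two interior entries at distance $b-1$. Only one term contains both, so the mixed differences of $F_b$ in its first and last variables vanish. By symmetry this holds for any two variables, and so $F_b$ is a sum of functions of one variable. If $b\ge3$, entries at distance $b-2$ then give the same conclusion for $F_{b-1}$; if $b=2$, it is trivial. With $\psi=k(k+1)^{b-2}f$, we obtain
\begin{equation}\label{eq:add}
F_b(\vx)=(k+1)\sum_j\psi(x_j),\qquad F_{b-1}(\vx)=\sum_j\psi(x_j).
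\end{equation}
At $\vx=(x,y,0,\dots,0)$, the first identity reads $\psi(x+y)=\psi(x)+\psi(y)$ if $k=1$, and $\psi(x+y)+\psi(x-y)=2\psi(x)+2\psi(y)$ if $k=2$. Hence $\psi(x)=x^k\theta$ for all integers $x$, where $\theta=\psi(1)$.

Substitute \eqref{eq:add} into \eqref{eq:win}. An interior entry $x$ contributes $(kb+1)\psi(x)$, so $(kb+1)\theta=0$. Also,
\begin{equation}\label{eq:ends}
kf(\partial(\va\va'))=\sum_{j=1}^{b-1}(kj+1)\bigl(a_j^k+(a'_{b-j})^k\bigr)\theta.
\end{equation}
The coefficient of $\theta$ takes every value modulo $kb+1$. For $k=1$, the weight at $j=b-1$ is congruent to $-1$. For $k=b=2$, the form $3(x^2+y^2)$ represents all residues modulo $5$. For $k=2$ and $b\ge3$, the last two weights are congruent to $-2$ and $-4$, and $x^2+y^2+2z^2+2w^2$ represents all non-negative integers. The latter fact follows from the four-square theorem, since two of any four integers have the same parity. Thus \eqref{eq:ends} attains every element of $\langle\theta\rangle$.

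It remains to show that $kf(\Sigma)\in\langle\theta\rangle$. Let $\vy=(m,(k+1)m,\dots,(k+1)^{b-2}m)$. The sums $\vc\cdot\vy$, $\vc\in[-\km,1]^{b-1}$, run once through the subgroup $mG$. Put $\bar f(x)=\sum_{g\in mG}f(x+g)$. By \eqref{eq:add}, both $\bar f(0)=F_{b-1}(\vy)$ and $\bar f(0)+k\bar f(x)=F_b(x,\vy)$ lie in $\langle\theta\rangle$. By \eqref{eq:tors}, so does $\bar f(x)$, and hence so does $kf(\Sigma)=\sum_{x=0}^{m-1}\bar f(x)$.
\end{IEEEproof}

\subsection{A Non-Existence Result}

A power-sum count shows that Theorem~\ref{th:cyc} needs some arithmetic condition on $n$.

\begin{theorem}\label{th:no}
Let $p$ be a prime dividing $2b-1$, let $\kp=\km=p-1$, and let $n\ge2b-1$. If $p$ divides $en+1$ but $p^2$ does not, then $\cE^\circ(n,b,\kp,\km)$ has no lattice tiling of $\Z^n$.
\end{theorem}
\begin{IEEEproof}
Suppose the ball tiles by a lattice $\Lambda$. It then maps bijectively onto $\Z^n/\Lambda$, a group of order $N=en+1$. Map this group onto $\F_p$, and let $x_i$ be the image of the $i$th unit vector. Exactly $(p-1)N/p$ vectors of the ball have a non-zero image, and this number is not divisible by $p$. Modulo $p$, it equals $\sum_\vc(\vc\cdot\vx)^{p-1}$, summed over the ball.

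The set $M$ covers each non-zero residue twice, so $\sum_{a\in M}a^d\equiv0\pmod p$ for $1\le d\le p-2$. Hence all mixed monomials in the expansion have coefficient zero. The coefficient of $x_i^{p-1}$ is the number of cyclic bursts that are non-zero at $i$, namely $k(k+1)^{b-2}(bk+1)$. But $bk+1\equiv1-2b\equiv0\pmod p$, a contradiction.
\end{IEEEproof}

Here $p\nmid e$, so infinitely many lengths are excluded. For example, when $(b,\kp,\km)=(2,2,2)$, perfect lattice codes exist for all large $n\equiv0,2\pmod3$, and for no $n\ge3$ with $n\equiv1,7\pmod9$.

\section{Discussion}\label{sec:disc}

Table~\ref{tab} lists our existence results next to the earlier ones. Wei and Schwartz \cite{WS} found by computer that $\cE^\circ(n,2,2,0)$ has no lattice tiling for $5\le n\le11$, and asked for constraints on $n$. By Theorem~\ref{th:cyc}, only finitely many lengths fail. Unlike the algebraic constructions, our proof gives neither explicit nor shift-invariant codes, and we have not estimated how large $n$ must be.

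\begin{table}[ht]
\centering
\caption{Existence of perfect lattice codes for a single burst}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccll}
\hline\hline
$b$&$(\kp,\km)$&Cyclic&Lengths&Source\\
\hline
$2$&$(1,0)$&N&$n\ge2$&\cite{WS}\\
$2$&$(1,0)$&Y&$4\le n\equiv1\pmod3$&\cite{WS}\\
$2,3$&$(1,0),(1,1)$&Y&$en+1$ a suitable prime power&\cite{WS}\\
$2$&$(1,1),(2,0)$&N&$n=(3^r+3)/6$, $r\ge5$&from \cite{Etz26}\\
any&$k\le4$&Y&infinitely many $n$&\cite{YCFG}\\
\hline
$\ge2$&$(1,0),(1,1)$&N&all large $n$&Theorem~\ref{th:noncyc}\\
$\ge2$&$(1,0),(1,1),(2,0)$&Y&all large $n$&Theorem~\ref{th:cyc}\\
$\ge3$&all&Y&all large $n$ with $\gcd(en+1,\Delta)=1$&Theorem~\ref{th:cyc}\\
$2$&all but finitely many&Y&all large $n$ with $\gcd(en+1,\Delta)=1$&Theorem~\ref{th:cyc}\\
\hline\hline
\end{tabular}
\end{table}

\subsection{The Remaining Magnitudes}

Theorem~\ref{th:cyc} omits the finitely many triples with $b=2$, $0<\km<\kp$, and $6\le k<k_0$. We have not computed $k_0$. Condition \eqref{eq:hyp} is used only to obtain a layout, so any omitted triple can be settled by exhibiting one, for instance by checking \eqref{eq:two}.

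\subsection{Small Prime Divisors}

Apart from Theorem~\ref{th:no}, we do not treat balls whose size shares a factor with $\Delta$. This includes all non-cyclic balls with $\kp\ge2$. Their size is divisible by $k+1=2\kp-(\kp-\km-1)$, which is one of the determinants defining $\Delta$. For such groups (F2) fails, and it would be interesting to determine all the obstructions that result.

\end{document}
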